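# The improved Sheather–Jones bandwidth is rate optimal for every square integrable density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The improved Sheather–Jones rule of Botev, Grotowski and Kroese selects the bandwidth of a Gaussian kernel density estimator as a fixed point of a chain of plug-in formulas. It is widely used, but no risk bound for it appears to be known. We prove that, with the recommended five stages, its mean integrated squared error is at most 5 times that of the best deterministic bandwidth. This holds for every square integrable density and every sample size above an absolute threshold, with no remainder term. Under regular variation, we also find the exact limit of the risk ratio. Lower bounds show that the constant cannot be one, that it diverges with the number of stages, and that square integrability cannot be relaxed to $L^p$ for any $p<2$.

## 1. Introduction

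### 1.1. Preliminaries on bandwidth selection

The accuracy of a kernel density estimator is governed by its bandwidth, and the best bandwidth depends on the unknown density. A data-driven choice is therefore judged by comparing its risk with the oracle risk, the smallest risk among deterministic bandwidths. For quadratic loss, three approaches are relevant here.

The first minimises an estimate of the risk. Stone [20] proved that least squares cross-validation is asymptotically optimal for every bounded density; see Wegkamp [22] for a method based on sample splitting. The cross-validated bandwidth is variable, however: its relative error is of order $n^{-1/10}$ (Hall and Marron [9]).

The second compares estimators with one another, following Lepski [14]. Goldenshluger and Lepski [7] and Lacour, Massart and Rivoirard [13] obtain nonasymptotic oracle inequalities in this way. These assume a bounded density, restrict the set of bandwidths, and contain remainders that depend on $\|f\|_\infty$. For $L^1$ loss, Devroye and Lugosi [6] obtain the asymptotic factor 3 for all densities.

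The third approach, the plug-in method, inserts an estimate of $\int (f'')^2$ into the asymptotic formula for the best bandwidth. Its standard form is due to Sheather and Jones [18]; see also [16]. The theory of such rules assumes that $f$ is considerably smoother than the estimator itself requires, and their pilot bandwidths are ultimately computed from a Gaussian reference density. Loader [15] criticises this dependence on prior assumptions. For nonsmooth densities, plug-in rules can lose the optimal rate; see van Es and Hoogstrate [21] and Section 5.1.

Botev, Grotowski and Kroese [3] removed the reference density by closing the chain of pilot estimates into a fixed point equation. Their *improved Sheather–Jones* (ISJ) rule has become a standard tool. Its derivation is heuristic and its support is numerical. To our knowledge, even its consistency has not been established. More generally, we know of no plug-in rule that has been shown to attain the oracle rate without smoothness assumptions. This paper settles both questions.

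### 1.2. Model and problem formulation

Let $X_1,\dots,X_n$ be independent with density $f$ on $\mathbb R$, and let $\phi_t$ be the density of $N(0,t)$. The estimator with bandwidth $\sqrt t$ and its mean are
$$\hat f_t=\frac1n\sum_{i=1}^n\phi_t(\cdot-X_i),\qquad f_t=f*\phi_t .$$
We write $\|\cdot\|$ for the $L^2$ norm and $R(t)=\mathbb E\|\hat f_t-f\|^2$ for the risk.

The rule of [3, Section 5] uses the maps
$$\hat\gamma_1(t)=\big(2n\sqrt\pi\,\|\hat f_t''\|^2\big)^{-2/5},\qquad 
\hat\gamma_j(t)=\left(\frac{1+2^{-j-1/2}}{3}\,\frac{1\cdot3\cdots(2j-1)}{n\sqrt{\pi/2}\,\|\hat f_t^{(j+1)}\|^2}\right)^{2/(2j+3)},\quad j\ge2 .$$
The first is the asymptotically optimal squared bandwidth for estimating $f$. The $j$-th is the pilot value for estimating $\|f^{(j)}\|^2$. We have absorbed the constant $\xi$ of [3] into $\hat\gamma_1$. For a fixed number of stages $\ell\ge2$, put
$$\hat\Gamma=\hat\gamma_1\circ\dots\circ\hat\gamma_\ell,\qquad \hat t=\inf\{t>0:\hat\Gamma(t)\le t\}. \tag{1.1}$$
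All these maps are continuous and increasing. Hence $\hat t$ is the smallest fixed point of $\hat\Gamma$, and it is the limit of the iteration proposed in [3], which starts near zero. The value recommended there is $\ell=5$.

The formulas for $\hat\gamma_j$ presuppose that $f$ has at least $\ell+1$ derivatives. We show that none are needed: for $\ell=5$ there is an absolute constant $n_0$ such that
$$\mathbb E\|\hat f_{\hat t}-f\|^2\le 5\,\inf_{t>0}R(t)\qquad\text{for all densities } f\in L^2(\mathbb R)\text{ and all } n\ge n_0. \tag{1.2}$$
Unlike Stone's theorem, (1.2) does not have leading constant one. On the other hand, it is uniform in $f$, allows unbounded densities, and involves neither a remainder nor a restricted range of bandwidths.

**Remark 1.1** (Related rules).

(a) The one-stage equation $t=\hat\gamma_1(t)$ goes back to Scott, Tapia and Thompson [17]. Rules whose pilot bandwidth is proportional to the final one were studied for smooth densities by Jones and Kappenman [11].

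(b) Implementations of the ISJ rule usually bin the data, and some use a general root finder. Our results concern the rule (1.1) itself.

Section 2 rewrites the fixed point equation in terms of signal-to-noise ratios and states the main results, which are proved in Section 3. Section 4 gives lower bounds. Section 5 compares the rule with its predecessor and discusses the choice of $\ell$. The remaining proofs are in the appendix.

## 2. Framework for the analysis and main results

### 2.1. Notation and normalisation

Except in Section 4.3, we assume $f\in L^2$. The rule is scale equivariant and risk ratios are scale invariant, so we normalise $\|f\|=1$ unless stated otherwise. The letters $c,C$ denote positive constants. In statements that are uniform in $f$, they depend only on $\ell$.

Let $\varphi$ be the characteristic function of $f$. Then $R(t)=M(t)-\|f_t\|^2/n$, where
$$M=B+V,\qquad B(t)=\frac1{2\pi}\int(1-e^{-t\omega^2/2})^2|\varphi(\omega)|^2\,d\omega,\qquad V(t)=\frac1{2n\sqrt{\pi t}} .$$
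The squared bias $B$ increases and $V$ decreases. As $t\to\infty$, we have $2\sqrt{\pi t}\,(M(t)-1)\to 1/n-(2\sqrt2-1)<0$. Hence $M$ attains its minimum $M_*$ at some $t_*\in(0,\infty)$.

Since $|\varphi|\le1$, at least half of the mass of $|\varphi|^2/(2\pi)$ lies outside $[-\pi/2,\pi/2]$. Thus $B(t)\ge c\min(1,t^2)$, which gives
$$M_*\ge cn^{-4/5},\qquad \inf_tR(t)\ge(1-Cn^{-1/5})M_* . \tag{2.1}$$
Similarly, every probability density $g$ satisfies $\|g\|^2\le a/\pi+a^{-4}\|g''\|^2$ for all $a>0$. This yields the Nash-type inequality
$$\|g\|^{10}\le C\|g''\|^2. \tag{2.2}$$

### 2.2. The fixed point equation as a comparison of signal and noise

The noise level of the $m$-th derivative is
$$\nu_m(t)=\frac{\|\phi_t^{(m)}\|^2}{n}=(\tfrac12)_m\,t^{-m}V(t),\qquad (\tfrac12)_m=\tfrac12\cdot\tfrac32\cdots(m-\tfrac12).$$
Define
$$s_m(t)=\frac{\|f_t^{(m)}\|^2}{\nu_m(t)},\qquad \rho_m=1+s_m,\qquad \hat\rho_m(t)=\frac{\|\hat f_t^{(m)}\|^2}{\nu_m(t)} .$$
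Thus $\hat\rho_m$ is a weighted average of $n$ times the squared modulus of the empirical characteristic function. The frequency domain view of bandwidth selectors is developed by Chiu [4].

Plancherel's identity gives $\|f_t^{(m)}\|^2=(2\pi)^{-1}\int\omega^{2m}e^{-t\omega^2}|\varphi|^2$. Differentiating,
$$t\,s_m'(t)=(m+\tfrac12)\big(s_m(t)-s_{m+1}(t)\big), \tag{2.3}$$
and the same identity holds for $\rho_m$ and $\hat\rho_m$. Expanding the square gives
$$\hat\rho_m(t)=1+\frac1n\sum_{i\ne k}H_m\Big(\frac{X_i-X_k}{\sqrt t}\Big),\qquad H_m=\frac{\phi_2^{(2m)}}{\phi_2^{(2m)}(0)}, \tag{2.4}$$
where $|H_m(u)|\le\min(1,C/u^2)$.

In this notation, the stages of the rule are
$$\hat\gamma_j(t)=t\left(\frac{a_j}{\hat\rho_{j+1}(t)}\right)^{2/(2j+3)},\qquad a_1=\frac43,\quad a_j=\frac{4(2^{j+1/2}+1)}{3(2j+1)}\quad(j\ge2). \tag{2.5}$$
Stage $j$ therefore increases $t$ exactly when $\hat\rho_{j+1}(t)<a_j$. The essential fact is that every threshold $a_j$ exceeds the pure noise value 1. Indeed, $a_2=1.775\ldots$ and $a_{j+1}\ge1.28\,a_j$ for $j\ge2$, so that
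$$a_{m-1}\ge1+m/4,\qquad m\ge3. \tag{2.6}$$

**Lemma 2.1.** *If $\hat\rho_{j+1}(t)<a_j$ for all $j\le\ell$, then $\hat\Gamma(t)>t$. If $\hat\rho_{j+1}(t)\ge a_j$ for all $j\le\ell$, then $\hat\Gamma(t)\le t$. For $n>a_\ell$ and any density, almost surely $0<\hat t<\infty$ and $\hat\Gamma(\hat t)=\hat t$.*

*Proof.* In the first case, each $\hat\gamma_j$ maps $[t,\infty)$ into $(t,\infty)$. In the second, each maps $(0,t]$ into itself. For distinct observations, (2.4) shows that $\hat\rho_m(t)$ tends to 1 as $t\to0$ and to $n$ as $t\to\infty$. The last claim follows by continuity. ∎

### 2.3. Main results

Put
$$c_j=a_j^{2/(2j+3)},\qquad q=(c_3\cdots c_\ell)^{5/2},\qquad K=(c_1\cdots c_\ell)^{5/2},$$
where $q=1$ for $\ell=2$, and
$$\kappa=\tfrac23(2\sqrt2-1)(q+q^{-1}),\qquad C_\ell=\max\{7/2,\ \kappa^{4/5}\}.$$

**Theorem 2.2** (Uniform oracle inequality). *For every $\ell\ge2$,*
$$\limsup_{n\to\infty}\ \sup_f\ \frac{\mathbb E\|\hat f_{\hat t}-f\|^2}{\inf_{t>0}R(t)}\le C_\ell ,$$
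*where the supremum is over all densities in $L^2(\mathbb R)$.*

For $\ell=5$ we have $q=5.507\ldots$ and $C_5<4.71$, which gives (1.2).

If $(2\pi)^{-1}\int|\omega|^{2\beta}|\varphi|^2\le r^2$ for some $0<\beta\le2$, then $B(t)\le r^2t^\beta$. The rule therefore attains the usual minimax rates throughout the range available to a kernel of order two.

**Corollary 2.3** (Adaptive rates). *For $n\ge n_0(\ell)$, all $0<\beta\le2$, all $r>0$ and all such $f$,*
$$\mathbb E\|\hat f_{\hat t}-f\|^2\le C\,r^{2/(2\beta+1)}\,n^{-2\beta/(2\beta+1)} .$$

For a fixed density with a definite degree of smoothness, the risk ratio has an explicit limit. Assume that
$$t\mapsto\|f_t''\|^2\ \text{ is regularly varying at } 0 \text{ with index } \beta-2,\qquad 0<\beta\le2. \tag{2.7}$$
This holds with $\beta=2$ if $f''\in L^2$. It holds with $\beta=1/2$ if $f$ is compactly supported and piecewise $C^1$ with at least one jump. In the latter case, $f'$ is a finite combination of point masses plus an $L^2$ function, so $\|f_t^{(m)}\|^2$ is asymptotic to a positive multiple of $t^{1/2-m}$ for $m\ge2$.

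Define
$$w_m=\prod_{i=2}^{m-1}\frac{i-\beta}{i+1/2},\qquad g_j(x)=x\left(\frac{a_j}{1+w_{j+1}x^{\beta+1/2}}\right)^{2/(2j+3)},\qquad b=\int_{1/2}^1u^{\beta-2}\,du .$$

**Theorem 2.4** (Exact asymptotics). *Assume (2.7). The map $G=g_1\circ\dots\circ g_\ell$ has a unique positive fixed point $\bar x$. Put $y=\bar x^{1/2}(3b/2)^{1/(2\beta+1)}$, and let $t_n^{\rm opt}$ minimise $R$. Then*
$$\sqrt{\hat t/t_n^{\rm opt}}\to y\quad\text{almost surely},\qquad \frac{\mathbb E\|\hat f_{\hat t}-f\|^2}{\inf_tR(t)}\to\frac{2\beta y^{-1}+y^{2\beta}}{2\beta+1}.$$
*For $\beta=2$, we have $y=(1-1/K)^{1/5}<1$.*

In particular, the ISJ bandwidth is not asymptotically optimal for any density with $f''\in L^2$, including the Gaussian density.

## 3. Derivation of the main results

### 3.1. Reduction to deterministic quantities

Put $\varepsilon_n=n^{-1/60}$. The following result is proved in Appendix 6.1.

**Proposition 3.1.** *Let $\|f\|=1$ and $n\ge n_0(\ell)$. There is an event $\Omega_n$ with $\mathbb P(\Omega_n^c)\le Cn^{-14}$ on which $\hat t\ge n^{-26}$ and*
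$$|\hat\rho_m(t)-\rho_m(t)|\le\varepsilon_n\rho_m(t),\qquad 0<t\le n^{-1/5},\quad 2\le m\le\ell+1, \tag{3.1}$$
$$\big|\|\hat f_t-f\|^2-M(t)\big|\le\varepsilon_nM(t),\qquad n^{-26}\le t\le n^{-1/5}. \tag{3.2}$$
*Moreover, $\mathbb E\big[\|\hat f_{\hat t}-f\|^2\mathbf 1_{\Omega_n^c}\big]\le C/n$.*

Below its smallest fixed point, $\hat\Gamma$ lies above the diagonal. Convexity turns this nonlinear condition into a linear bound on the signal.

**Lemma 3.2.** *Let $t_1=\min(\hat t,n^{-1/3})$. For $n\ge n_0(\ell)$, on $\Omega_n$,*
$$s_2(v)+s_3(v)\le\tfrac43q\qquad\text{for all } 0<v\le q^{2/5}t_1. \tag{3.3}$$

*Proof.* Since $\rho_m\ge1$, (2.5) and (3.1) give $\hat\gamma_j(u)\le(1+2\varepsilon_n)c_ju$ for $u\le n^{-1/5}$. Set
$$Q=(1+2\varepsilon_n)^\ell q^{2/5},\qquad t=v/Q,\qquad u=\hat\gamma_2(v).$$
Then $t\le\hat t$ and $\hat\gamma_3\circ\dots\circ\hat\gamma_\ell(t)\le v$. By monotonicity, $t\le\hat\Gamma(t)\le\hat\gamma_1(u)$. Equivalently,
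$$u^{-5/2}\hat\rho_2(u)\le\tfrac43Q^{5/2}v^{-5/2}.$$

The function $z\mapsto z^{-5/2}\hat\rho_2(z)$ is a multiple of $\|\hat f_z''\|^2$ and hence convex. By (2.3), its derivative is $-\frac52z^{-7/2}\hat\rho_3(z)$. Bounding it from below by its tangent at $v$, and using $u/v=(a_2/\hat\rho_3(v))^{2/7}$, we obtain
$$\hat\rho_2(v)+\tfrac52\Big(\hat\rho_3(v)-a_2^{2/7}\hat\rho_3(v)^{5/7}\Big)\le\tfrac43Q^{5/2}.$$
The weighted arithmetic–geometric mean inequality gives, for $\rho\ge0$,
$$a_2^{2/7}\rho^{5/7}\le\tfrac35\rho+\tfrac27a_2(25/21)^{5/2}.$$
Since $\frac57a_2(25/21)^{5/2}<1.97$, it follows that $\hat\rho_2(v)+\hat\rho_3(v)\le\frac43Q^{5/2}+1.97$. By (3.1), $\rho_2(v)+\rho_3(v)\le\frac43q+2$ for large $n$, which is (3.3). ∎

### 3.2. Comparison with the oracle risk

The next two lemmas are deterministic. The first controls oversmoothing.

**Lemma 3.3.** *If (3.3) holds and $t_*\le t_1$, then $M(t_1)\le\kappa^{4/5}M_*$.*

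*Proof.* By (2.3) and (3.3), $vs_2'(v)\ge5(s_2(v)-\frac23q)$. Hence $v^{-5}(s_2(v)-\frac23q)$ is nondecreasing up to $v_1=q^{2/5}t_1$. As $s_2(v_1)\le\frac43q$, this gives
$$s_2(v)\le\tfrac23q\big(1+(v/v_1)^5\big)\le\tfrac23(q+q^{-1}),\qquad v\le t_1.$$

Differentiating $B$ under the integral yields
$$B'(t)=\int_{t/2}^t\|f_u''\|^2\,du. \tag{3.4}$$
Therefore, for $t\le t_1$,
$$r(t):=\frac{B'(t)}{|V'(t)|}=\frac32\int_{1/2}^1s_2(tx)\,x^{-5/2}\,dx\le\kappa .$$

By (3.4), $B'(t)/t$ is nonincreasing. Together with $r(t_*)=1$, this has two consequences. First, $r(t)\le(t/t_*)^{5/2}$ for $t\ge t_*$. Second, $B(t_*)\ge t_*B'(t_*)/2=V(t_*)/4$, so $M_*\ge\frac54V(t_*)$. Since $\kappa>1$, we conclude that
$$M(t_1)-M_*\le V(t_*)\int_1^\infty\big(\min\{x^{5/2},\kappa\}-1\big)\frac{dx}{2x^{3/2}}=\tfrac54V(t_*)\,(\kappa^{4/5}-1)\le(\kappa^{4/5}-1)M_* .\qquad∎$$

The second lemma controls undersmoothing. It transfers a balance between signal and noise from a weighted norm to the norm of the loss. This technique is also used for residual-based stopping rules [2, 19].

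**Lemma 3.4.** *If $s_m(t)\ge0.99\,(a_{m-1}-1)$ for some $m\ge2$, then $M(t)\le\frac72M(u)$ for all $u\ge t$.*

*Proof.* With $x=t\omega^2$ and $F(x)=e^{x/2}-e^{-4x}$, we have
$$B(9t)=\frac1{2\pi}\int F(x)^2e^{-x}|\varphi|^2\,d\omega,\qquad (\tfrac12)_m\,s_m(t)V(t)=\frac1{2\pi}\int x^me^{-x}|\varphi|^2\,d\omega .$$
We claim that $B(9t)\ge0.4\,V(t)$.

Let $m=2$. For $x\ge3/4$, we have $F(x)/x\ge e/2-\frac43e^{-3}>1.29$. For $x\le3/4$,
$$\frac{F(x)}x=\int_{-4}^{1/2}e^{zx}\,dz\ge\tfrac12+\tfrac43(1-e^{-3})>1.29 .$$
Thus $B(9t)/V(t)\ge1.29^2\cdot\frac34\cdot0.33>0.4$.

Let $m\ge3$. Then
$$F(x)^2\ge2(\cosh x-1)\ge2x^m/m! .$$
For even $m$, the last expression is a term of the power series. For odd $m$, apply the arithmetic–geometric mean inequality to the terms of orders $m-1$ and $m+1$. The sequence $m(\frac12)_m/m!$ increases, so $2(\frac12)_m/m!\ge15/(8m)$. By (2.6), $B(9t)/V(t)\ge0.99\cdot15/32>0.4$. This proves the claim.

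For $t\le u\le9t$, we have $M(t)\le B(u)+3V(u)$. For $u\ge9t$, the claim gives $M(t)\le B(u)+\frac52B(9t)\le\frac72B(u)$. ∎

*Proof of Theorem 2.2.* All $o(1)$ terms below are deterministic and uniform in $f$. By (2.1) and Proposition 3.1, it suffices to show that
$$\|\hat f_{\hat t}-f\|^2\le(C_\ell+o(1))M_*\qquad\text{on }\Omega_n. \tag{3.5}$$

Suppose first that $\hat t\le n^{-1/3}$. If $t_*\le\hat t$, Lemmas 3.2 and 3.3 give $M(\hat t)\le\kappa^{4/5}M_*$. Now let $t_*>\hat t$. Since $\hat t$ is a fixed point, Lemma 2.1 provides an $m\le\ell+1$ with $\hat\rho_m(\hat t)\ge a_{m-1}$. By (3.1), Lemma 3.4 applies for large $n$ and gives $M(\hat t)\le\frac72M_*$. In both cases, (3.2) yields (3.5).

Suppose next that $\hat t>t_1=n^{-1/3}$. By Lemma 3.2 and (3.1), both $\|f_{t_1}''\|^2$ and $\|\hat f_{t_1}''\|^2$ are at most $C\nu_2(t_1)\le Cn^{-1/6}$. Hence $\|f_{t_1}\|$ and $\|\hat f_{t_1}\|$ are $o(1)$ by (2.2). Since densities are nonnegative and $\|\hat f_t\|$ decreases in $t$,
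$$\|\hat f_{\hat t}-f\|^2\le1+\|\hat f_{t_1}\|^2=1+o(1).$$
On the other hand, $B(t_1)\ge(1-\|f_{t_1}\|)^2=1-o(1)$. If $t_*\ge t_1$, then $M_*\ge B(t_1)$. Otherwise, Lemma 3.3 gives $M_*\ge\kappa^{-4/5}B(t_1)$. Again (3.5) follows. ∎

### 3.3. The limiting fixed point equation

*Proof of Theorem 2.4.* Each $g_j$ is strictly increasing, because $\beta+\frac12\le j+\frac32$. Each ratio $g_j(x)/x$ is nonincreasing, strictly so for $j=1$. Hence $G(x)/x$ decreases strictly from $K^{2/5}>1$. It tends to 0 at infinity, by stage $\ell$ if $\beta<2$ and by stage 1 if $\beta=2$. This gives the unique fixed point $\bar x$.

Let $\psi(t)=\|f_t''\|^2$. The function $s_2$ is a multiple of $nt^{5/2}\psi(t)$, which is regularly varying with index $\beta+\frac12>0$. For large $n$, let $\tau_n$ be the smallest solution of $s_2(\tau_n)=1$. Then $\tau_n=n^{-2/(2\beta+1)+o(1)}$.

The Laplace transforms $x\mapsto\psi(\tau_nx)/\psi(\tau_n)$ converge to $x^{\beta-2}$. By Vitali's theorem, all their derivatives converge as well. Since $\|f_t^{(m)}\|^2=(-1)^m\psi^{(m-2)}(t)$, we obtain
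$$s_m(\tau_nx)\to w_mx^{\beta+1/2},\qquad m\ge2, \tag{3.6}$$
locally uniformly on $(0,\infty)$, together with all derivatives. The convergence in (3.6) is also uniform on every interval $(0,x_0]$. For $m=2$, this is the uniform convergence theorem for regularly varying functions [1, Theorem 1.5.2]. For $m>2$, it follows from $s_m(t)\le Cs_2(t/2)$.

By (2.5) and (3.1), $\hat\Gamma(\tau_nx)/(\tau_nx)\to G(x)/x$ uniformly on $(0,x_0]$ and on $\Omega_n$. Therefore $\hat t/\tau_n\to\bar x$ uniformly on $\Omega_n$, and almost surely by the Borel–Cantelli lemma.

From (3.4) and Karamata's theorem [1], $B(t)\sim b\,t^2\psi(t)/\beta$. Since $t^2\psi(t)=\frac34s_2(t)V(t)$,
$$\frac{M(\tau_nx)}{V(\tau_n)}\to x^{-1/2}+\frac{3b}{4\beta}\,x^\beta$$
locally uniformly. The limit has the unique minimiser $x_*=(3b/2)^{-2/(2\beta+1)}$. Monotonicity of $B$ and $V$ and the bound $|R-M|\le1/n=o(V(\tau_n))$ imply $t_n^{\rm opt}/\tau_n\to x_*$. As $y^2=\bar x/x_*$, both assertions now follow from Proposition 3.1.

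For $\beta=2$, we have $w_m=0$ for $m\ge3$. Then $G(x)^{5/2}=Kx^{5/2}/(1+\frac34Kx^{5/2})$, so $\bar x^{5/2}=\frac43(1-1/K)$. Since $x_*^{5/2}=\frac43$, we get $y^5=1-1/K$. ∎

## 4. Constraints in terms of lower bounds

### 4.1. Stochastic error for smooth densities

Theorem 2.4 already excludes the leading constant one. The reason is that all pilot bandwidths at the fixed point have the order $n^{-1/5}$ of the final bandwidth. The noise in $\|\hat f_t''\|^2$ is then as large as the signal, up to a constant. This also determines the fluctuations.

**Proposition 4.1.** *If $f''\in L^2$, there are deterministic $t_n$ and $\sigma>0$ such that $n^{1/10}\log(\hat t/t_n)$ converges in distribution to $N(0,\sigma^2)$.*

The proof is in Appendix 6.2. The order $n^{-1/10}$ is that of cross-validation. For sufficiently smooth densities, the original Sheather–Jones bandwidth has relative error $O_{\mathbb P}(n^{-5/14})$ [18].

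### 4.2. Oversmoothing for many stages

As $\ell\to\infty$, the limit $(1-1/K)^{1/5}$ tends to one. This comes at the expense of the worst case. Define $\bar a_\ell$ by
$$\log\bar a_\ell=\sum_{j=1}^\ell\frac{\log a_j}{2j+3}\Big/\sum_{j=1}^\ell\frac1{2j+3},\qquad\text{so that}\quad \log\bar a_\ell\sim\frac{\ell\log2}{\log\ell}.$$

**Proposition 4.2.** *For every $\ell\ge2$,*
$$\liminf_{n\to\infty}\ \sup_f\frac{\mathbb E\|\hat f_{\hat t}-f\|^2}{\inf_tR(t)}\ge\tfrac45(\bar a_\ell-1)^{4/5}.$$

*Proof.* Fix $0<\lambda<\bar a_\ell-1$ and take $f=p\,\phi_1+(1-p)\phi_{n^4}$ with $p=\sqrt{\lambda/n}$. Then $\|f\|^2\sim\lambda V(1)$. Without the normalisation, (3.1) holds for $t\le n^{-1/5}\|f\|^{-4}$, a bound of order $n^{9/5}$.

For $t\le n^{8/5}$, the triangle inequality gives
$$\sqrt{s_m(t)}\le\sqrt\lambda+\sqrt n\,(t/n^4)^{5/4}=\sqrt\lambda+o(1).$$
On $\Omega_n$, each stage increases its argument by at most a constant factor. Hence, for all $t\le n^{3/2}$,
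$$\frac{\hat\Gamma(t)}t\ge\prod_{j=1}^\ell\Big(\frac{a_j}{1+\lambda+o(1)}\Big)^{2/(2j+3)}>1 .$$
Thus $\hat t>n^{3/2}$ on $\Omega_n$. There, $\langle\hat f_{\hat t},f\rangle\le pn^{-3/4}+n^{-2}=o(1/n)$, and the loss is at least $(\lambda-o(1))V(1)$.

On the other hand, $B(t)\le t^2\|f''\|^2/4$ gives
$$R(\lambda^{-2/5})\le\big(\tfrac{19}{16}\lambda^{1/5}+o(1)\big)V(1).$$
Let $\lambda\uparrow\bar a_\ell-1$. ∎

### 4.3. Undersmoothing outside $L^2$

For densities that are not square integrable, the natural requirement is consistency in $L^1$. Devroye [5] showed that cross-validation can fail it. So can the ISJ rule.

**Proposition 4.3.** *Let $f(x)=\alpha x^{\alpha-1}$ on $(0,1)$ with $0<\alpha<1/2$. Then $\|\hat f_{\hat t}-f\|_{L^1}\to2$ in probability. In particular, for every $p<2$ the rule is inconsistent at some density in $L^p$.*

*Proof.* Fix $1<\theta<1/(2\alpha)$, put $h=n^{-\theta}$, and define
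$$Y_n(x)=\frac1{nh^\alpha}\sum_{i=1}^n\phi_1^{(m)}(x-X_i/h).$$
Uniformly for $x\in[-1,0]$, the variance of $Y_n(x)$ is $O(1/(nh^\alpha))=o(1)$, and its mean converges to $\alpha\int_0^\infty\phi_1^{(m)}(x-u)u^{\alpha-1}du$. This limit is analytic on $\mathbb R$ and positive for large negative $x$, so it does not vanish identically on $[-1,0]$. Therefore
$$\hat\rho_m(h^2)\ge c\,nh^{2\alpha}\int_{-1}^0Y_n^2\to\infty\qquad\text{in probability}.$$

By Lemma 2.1, $\hat t\le h^2$ with probability tending to one. In that case, $\hat f_{\hat t}$ has mass $1-o(1)$ within distance $n^{-(1+\theta)/2}$ of the sample. The Lebesgue measure of this set tends to zero, and hence so does its mass under $f$. ∎

## 5. Discussion

### 5.1. Comparison with the original Sheather–Jones rule

In our notation, the rule of [18] solves
$$t=\hat\gamma_1(u),\qquad u^{7/2}=c\,\hat r\,t^{5/2},\qquad \hat r=\|\hat f_{u_1}''\|^2\big/\|\hat f_{u_2}'''\|^2 ,$$
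where the Gaussian reference gives $u_1\asymp n^{-2/7}$ and $u_2\asymp n^{-2/9}$. The following calculation, of the kind carried out in [21], shows that this rule satisfies no inequality like (1.2).

Let $f$ be compactly supported and piecewise $C^1$ with a jump. On $\Omega_n$, we have $\hat\rho_m(u)\asymp1+nu$ for $u\le n^{-1/5}$ and $m=2,3$. Hence $\hat r\asymp n^{-8/63}$. By (2.5), every solution satisfies $u\hat\rho_2(u)=\frac43c\,\hat r$. Values $u>n^{-1/5}$ are impossible, since compact support and (2.2) give
$$u\hat\rho_2(u)\gtrsim nu^{7/2}(1+u)^{-5/2}\gtrsim n^{3/10}.$$
Therefore $u\asymp n^{-71/126}$ and $t\asymp n^{-31/42}$. By (3.2), the loss has order $\sqrt t\asymp n^{-31/84}$.

For the same density, the ISJ rule attains the oracle order $n^{-1/2}$. Evaluating the fixed point in Theorem 2.4 with $\ell=5$ and $\beta=1/2$ gives $y\approx1.35$, so its limiting excess risk is about 4.5%.

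### 5.2. Choosing the number of stages

The table evaluates the constants of Theorems 2.2 and 2.4.

| $\ell$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| Uniform bound $C_\ell$, rounded up | 3.5 | 3.5 | 3.5 | 4.71 | 8.39 |
| Bandwidth ratio $y$ for $f''\in L^2$ | 0.871 | 0.928 | 0.962 | 0.981 | 0.991 |
| Risk ratio for $f''\in L^2$ | 1.033 | 1.010 | 1.003 | 1.0007 | 1.0002 |

Beyond five stages, almost nothing is gained for smooth densities, while Proposition 4.2 shows that the worst case eventually deteriorates. This supports the recommendation in [3].

We do not claim that $C_\ell$ is sharp, and we have not computed $n_0$. The exact worst-case constant for a given $\ell$ remains open.

## 6. Appendix

### 6.1. Proofs for the main results

*Proof of Proposition 3.1.*

**Step 1: a fixed bandwidth.** Let $t\le n^{-1/5}$, $0\le m\le\ell+1$ and $Z=(\hat f_t^{(m)}-f_t^{(m)})/\sqrt{\nu_m(t)}$, where $\nu_0=V$. For $\|g\|=1$,
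$$\langle Z,g\rangle=\sum_{i=1}^n\big(\zeta_g(X_i)-\mathbb E\zeta_g(X_i)\big),\qquad \zeta_g(x)=\frac{\langle\phi_t^{(m)}(\cdot-x),g\rangle}{\sqrt n\,\|\phi_t^{(m)}\|}.$$
The Cauchy–Schwarz and Young inequalities give $\|\zeta_g\|_\infty\le n^{-1/2}$ and $\|\zeta_g\|\le Ct^{1/4}n^{-1/2}$. Consequently,
$$n\,\mathbb E\zeta_g(X_1)^2\le n\|\zeta_g\|_\infty\|\zeta_g\|\,\|f\|\le Ct^{1/4}\le Cn^{-1/20}.$$
This estimate needs only $f\in L^2$.

We use Talagrand's inequality in the form of Klein and Rio [12]. Let $S$ be a countable supremum of sums of independent centred variables bounded by $L$, and suppose each sum has variance at most $\sigma^2$. Then
$$\mathbb P(|S-\mathbb ES|\ge x)\le2\exp\Big(-\frac{x^2}{2\sigma^2+4L\,\mathbb ES+3Lx}\Big).$$
Apply this to $S=\|Z\|$ with $L=2n^{-1/2}$. We have
$$\mathbb ES^2=1-\|f_t^{(m)}\|^2/\|\phi_t^{(m)}\|^2\in[1-C\sqrt t,\,1].$$
The tail bound gives $\operatorname{Var}S\le Cn^{-1/20}$, so $|\mathbb ES-1|\le Cn^{-1/20}$.

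Let $\delta=n^{-1/50}$ and fix a unit vector $g$. Together with Bernstein's inequality, we obtain that
$$\big|\|Z\|-1\big|\le\delta\qquad\text{and}\qquad|\langle Z,g\rangle|\le\delta$$
hold outside an event of probability at most $4\exp(-cn^{1/100})$. For any deterministic $d\in L^2$, choose $g$ parallel to $d$. On the same event,
$$\Big|\|d+\sqrt{\nu_m}Z\|^2-\|d\|^2-\nu_m\Big|\le4\delta\,(\|d\|^2+\nu_m).$$
The choice $d=f_t^{(m)}$ gives (3.1) at $t$. The choice $m=0$, $d=f_t-f$ gives (3.2) at $t$. In both, $\varepsilon_n$ is replaced by $4\delta$.

**Step 2: uniformity.** On $[n^{-26},n^{-1/5}]$, the ratios $\hat\rho_m/\rho_m$ and $\|\hat f_t-f\|^2/M(t)$ are Lipschitz with a deterministic constant at most $n^C$. Indeed, every derivative of $\hat f_t$ or $f_t$ is bounded in norm by the corresponding derivative of $\phi_t$, while $\rho_m\ge1$ and $M\ge V$. A union bound over a grid of polynomial size gives an event $E_n$ on which (3.1) and (3.2) hold throughout this interval. For large $n$, $\mathbb P(E_n^c)\le\exp(-cn^{1/100})$.

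**Step 3: very small bandwidths.** Let $D$ be the second smallest of the distances $|X_i-X_k|$, $i<k$. If $\sqrt t\le D/n$, then (2.4) gives $|\hat\rho_m(t)-1|\le C/n$. By Lemma 2.1, $\hat t\ge D^2/n^2$ for large $n$. In particular,
$$\|\hat f_{\hat t}-f\|^2\le1+\|\phi_{\hat t}\|^2\le1+n/D. \tag{6.1}$$

The function $p_r=f*\mathbf 1_{[-r,r]}$ satisfies $\|p_r\|_\infty\le\sqrt{2r}$ and $\mathbb Ep_r(X_1)\le\|p_r\|\le2r$. Distinguishing two disjoint pairs from two pairs that share a point, we find for $r\le1$ that
$$\mathbb P(D\le r)\le n^4(2r)^2+n^3(2r)^{3/2}\le Cn^4r^{3/2}.$$
Integration gives $\mathbb E[D^{-1}\mathbf 1_{\{D<r\}}]\le Cn^4\sqrt r$.

Set $\Omega_n=E_n\cap\{D\ge n^{-12}\}$. Then $\mathbb P(\Omega_n^c)\le Cn^{-14}$, and $\hat t\ge n^{-26}$ on $\Omega_n$. For $t\le n^{-26}$, we have $|\hat\rho_m(t)-1|\le C/n$ on $\Omega_n$ and $s_m(t)\le Cn\sqrt t\le Cn^{-12}$. So (3.1) holds in this range too. Finally, (6.1) yields
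$$\mathbb E\big[\|\hat f_{\hat t}-f\|^2\mathbf 1_{\Omega_n^c}\big]\le Cn^5n^{-6}+(1+n^{13})\,\mathbb P(E_n^c)\le C/n .\qquad∎$$

### 6.2. Proofs for the supplementary results

*Proof of Proposition 4.1.* Here $f$ is bounded, $\beta=2$ and $\tau_n\sim cn^{-2/5}$. Let $t=\tau_nx$, with $x$ in a compact subset of $(0,\infty)$. The Hoeffding decomposition [10] of (2.4) reads
$$\hat\rho_m(t)-\rho_m(t)=-\frac{s_m(t)}n+\frac{2(n-1)}n\sum_{i=1}^n\big(\chi(X_i)-\mathbb E\chi(X_i)\big)+U_m(t),$$
where $\chi(z)=\mathbb EH_m((z-X_1)/\sqrt t)$ and $U_m$ is the degenerate part.

Since $\chi=\pm f_{2t}^{(2m)}/(n\nu_m(t))$, the linear term has variance at most
$$4n\|f\|_\infty\|\chi\|^2\le C\sqrt t\,s_{2m}(2t).$$
This is $o(n^{-1/5})$ by (3.6), because $w_{2m}=0$. Also, $\operatorname{Var}U_m(t)\le C\sqrt t$.

Hence $\Delta_m(x)=n^{1/10}(\hat\rho_m-\rho_m)(\tau_nx)$ has locally uniformly bounded second moments for every $m\ge2$. By (2.3), so do its first two derivatives. Sobolev embedding shows that $\Delta_m$ is bounded in probability in $C^1$ on compact sets.

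Let $\Gamma_n$ be defined like $\hat\Gamma$, with $\rho_m$ in place of $\hat\rho_m$. By (3.6), $\Gamma_n(\tau_n\,\cdot)/\tau_n$ converges to $G$ with all derivatives, locally uniformly. Along the orbit of $\bar x$, the logarithmic slope of $g_1$ is $1/K<1$ and that of every other stage is 1. Therefore $\Gamma_n$ has a fixed point $t_n$ with $t_n/\tau_n\to\bar x$. Along the same orbit, $\rho_2$ tends to $K$ and the other $\rho_m$ tend to 1.

Since $\hat t/\tau_n\to\bar x$, a first order expansion of the logarithm of the fixed point equation gives
$$n^{1/10}\log\frac{\hat t}{t_n}=-\frac1{K-1}\sum_{j=1}^\ell\frac2{2j+3}\,\Delta_{j+1}(x_j)+o_{\mathbb P}(1),\qquad x_j=c_{j+1}\cdots c_\ell\,\bar x .$$
Up to $o_{\mathbb P}(1)$, the sum equals $n^{-9/10}\sum_{i\ne k}W_n(X_i,X_k)$. Here $W_n(z,z')$ is the degenerate part of $H((z-z')/h)$, with $h=\sqrt{\tau_n}$ and
$$H=\sum_{j=1}^\ell\frac2{2j+3}\,H_{j+1}(\cdot/\sqrt{x_j}).$$
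This is a Schwartz function with $H(0)>0$.

Put $G_n(z,z')=\mathbb E[W_n(X_1,z)W_n(X_1,z')]$. Hall's theorem [8, Theorem 1] states that $\sum_{i<k}W_n(X_i,X_k)$ is asymptotically normal with variance $\frac12n^2\mathbb EW_n^2$, provided that
$$\frac{\mathbb EG_n^2+n^{-1}\mathbb EW_n^4}{(\mathbb EW_n^2)^2}\to0 .$$
Since $f$ is bounded, we have $\mathbb EW_n^2\sim h\|H\|^2\|f\|^2$, $\mathbb EW_n^4=O(h)$ and $\mathbb EG_n^2=O(h^3)$. The ratio is therefore $O(h+1/(nh))$, which tends to zero. As $n^{1/5}h$ has a positive limit, so does the variance of the normalised sum. ∎

## References

[1] N. H. Bingham, C. M. Goldie and J. L. Teugels. *Regular Variation*. Cambridge University Press, 1987.

[2] G. Blanchard, M. Hoffmann and M. Reiß. Early stopping for statistical inverse problems via truncated SVD estimation. *Electron. J. Stat.* 12 (2018), 3204–3231.

[3] Z. I. Botev, J. F. Grotowski and D. P. Kroese. Kernel density estimation via diffusion. *Ann. Statist.* 38 (2010), 2916–2957.

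[4] S.-T. Chiu. Bandwidth selection for kernel density estimation. *Ann. Statist.* 19 (1991), 1883–1905.

[5] L. Devroye. On the non-consistency of the $L_2$-cross-validated kernel density estimate. *Statist. Probab. Lett.* 8 (1989), 425–433.

[6] L. Devroye and G. Lugosi. A universally acceptable smoothing factor for kernel density estimates. *Ann. Statist.* 24 (1996), 2499–2512.

[7] A. Goldenshluger and O. Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. *Ann. Statist.* 39 (2011), 1608–1632.

[8] P. Hall. Central limit theorem for integrated square error of multivariate nonparametric density estimators. *J. Multivariate Anal.* 14 (1984), 1–16.

[9] P. Hall and J. S. Marron. Extent to which least-squares cross-validation minimises integrated square error in nonparametric density estimation. *Probab. Theory Related Fields* 74 (1987), 567–581.

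[10] W. Hoeffding. A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19 (1948), 293–325.

[11] M. C. Jones and R. F. Kappenman. On a class of kernel density estimate bandwidth selectors. *Scand. J. Statist.* 19 (1992), 337–349.

[12] T. Klein and E. Rio. Concentration around the mean for maxima of empirical processes. *Ann. Probab.* 33 (2005), 1060–1077.

[13] C. Lacour, P. Massart and V. Rivoirard. Estimator selection: a new method with applications to kernel density estimation. *Sankhya A* 79 (2017), 298–335.

[14] O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35 (1990), 454–466.

[15] C. R. Loader. Bandwidth selection: classical or plug-in? *Ann. Statist.* 27 (1999), 415–438.

[16] B. U. Park and J. S. Marron. Comparison of data-driven bandwidth selectors. *J. Amer. Statist. Assoc.* 85 (1990), 66–72.

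[17] D. W. Scott, R. A. Tapia and J. R. Thompson. Kernel density estimation revisited. *Nonlinear Anal.* 1 (1977), 339–372.

[18] S. J. Sheather and M. C. Jones. A reliable data-based bandwidth selection method for kernel density estimation. *J. Roy. Statist. Soc. Ser. B* 53 (1991), 683–690.

[19] B. Stankewitz. Smoothed residual stopping for statistical inverse problems via truncated SVD estimation. *Electron. J. Stat.* 14 (2020), 3396–3428.

[20] C. J. Stone. An asymptotically optimal window selection rule for kernel density estimates. *Ann. Statist.* 12 (1984), 1285–1297.

[21] A. J. van Es and A. J. Hoogstrate. How much do plug-in bandwidth selectors adapt to non-smoothness? *J. Nonparametr. Statist.* 8 (1997), 185–197.

[22] M. H. Wegkamp. Quasi-universal bandwidth selection for kernel density estimators. *Canad. J. Statist.* 27 (1999), 409–420.
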